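\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\pv[1]{\ensuremath{\mathsf{#1}}}
\newcommand\Cl[1]{\ensuremath{\mathcal{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}


\begin{document}
\title[Epimorphisms and pseudovarieties revisited]
{Epimorphisms and pseudovarieties of semigroups revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Almeida and Shah determined the pseudovarieties of semigroups that
  (i)~admit only surjective epimorphisms to their members, (ii)~are
  F-saturated, or (iii)~are F-epimorphically closed. We give a short
  elementary proof of all three characterizations. It also shows that
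  F-saturated pseudovarieties are saturated, which they left open.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}
\label{sec:intro}

Finite semigroups are usually classified by means of
\emph{pseudovarieties}, the classes of finite semigroups that are
closed under finite direct products, subsemigroups, and homomorphic
images; see \cite{Almeida} for the general theory. The largest one,
consisting of all finite semigroups, is denoted~\pv S. If an element
$s$ of a semigroup has only finitely many distinct powers, then exactly
one of them, $s^\omega$, is idempotent, and we put
$s^{\omega+1}=s^\omega s$. We write $E(X)$ for the set of idempotents
in a subset $X$ of a semigroup. Mappings act on the right.

A homomorphism $\varphi:R\to S$ is an \emph{epimorphism} if any two
homomorphisms with domain $S$ that agree on $R\varphi$ are equal. A
subsemigroup $U$ of $S$ is \emph{epimorphically embedded} in $S$ if the
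inclusion is an epimorphism. Thus $\varphi$ is an epimorphism exactly
when $R\varphi$ is epimorphically embedded in~$S$. A finite semigroup
is \emph{saturated} if it is not a proper epimorphically embedded
subsemigroup of any semigroup, and \emph{F-saturated} if it is not one
of any finite semigroup. Both terms are applied to a pseudovariety \pv V
when they apply to each of its members. Finally, \pv V is
\emph{F-epimorphically closed} if it contains every finite semigroup
that receives an epimorphism from a member of~\pv V. Since \pv V is
closed under homomorphic images, it is F-epimorphically closed whenever
it is F-saturated.

The basic example of an epimorphism that is not onto is due to Isbell
\cite[Example~3.1]{Isbell}. It is the inclusion of $Y=\{a,ab,ba,0\}$ in
the five-element Brandt semigroup
\[
  B_2=\langle a,b: aba=a,\ bab=b,\ a^2=b^2=0\rangle .
\]
Almeida and Shah \cite{AS} proved that, for pseudovarieties, this
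example accounts for everything. More precisely:
\begin{enumerate}[label=(\roman*)]
\item all epimorphisms to members of \pv V are onto if and only if
  $B_2\notin\pv V$;
\item \pv V is F-saturated if and only if $Y\notin\pv V$;
\item \pv V is F-epimorphically closed if and only if $Y\notin\pv V$ or
  $\pv V=\pv S$.
\end{enumerate}

Like \cite{AS}, we start from the known descriptions of the
pseudovarieties omitting $B_2$ or $Y$, neither of which concerns
epimorphisms. Let \pv{DS} be the pseudovariety of finite semigroups
whose regular \Cl D-classes are subsemigroups. Equivalently, a finite
semigroup lies in \pv{DS} when each of its regular elements $s$
satisfies $s^{\omega+1}=s$.

\begin{fact}[{\cite[Theorem~3]{Margolis}}]
  \label{f:B2}
  A pseudovariety omits $B_2$ if and only if it is contained
  in~\pv{DS}.
\end{fact}

\begin{fact}[{\cite[Proposition~11.8.1]{Almeida}}]
  \label{f:Y}
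  A pseudovariety omits $Y$ if and only if it is contained in one of
  \begin{align*}
    \pv V_1&=\llbracket (exf)^{\omega+1}=exf\rrbracket,\\
    \pv V_2&=\llbracket exf(ef)^\omega=exf\rrbracket,\\
    \pv V_3&=\llbracket (ef)^\omega exf=exf\rrbracket.
  \end{align*}
  Here, a finite semigroup belongs to $\pv V_i$ when the indicated
  equality holds for all its elements $x$ and all its idempotents
  $e,f$.
\end{fact}

The proofs of (i) and (ii) in \cite{AS}, the only ones we know of,
analyze a maximal \Cl J-class of the larger semigroup that is not
contained in the smaller one. They use Isbell's Zigzag Theorem, an
amalgamation construction, and the theorem of Hall and Jones
\cite{HJ} that finite regular semigroups are saturated. The proof of
(iii) passes from $Y$ to completely 0-simple semigroups and then, by a
construction on automata, to all finite semigroups.

None of these tools is needed below. In Section~\ref{sec:embeddings} we
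prove from the definitions one statement about epimorphic embeddings of
finite semigroups, by choosing a maximal idempotent in the
\emph{smaller} semigroup. Section~\ref{sec:onto} reads off from it the
results on \pv{DS} and on the $\pv V_i$. As nothing is assumed about
the larger semigroup, we find that all three $\pv V_i$ are saturated,
which \cite{AS} obtains only for~$\pv V_1$. In
Section~\ref{sec:closed}, we reach every finite semigroup from a power
of $Y$ with a single epimorphism, and then assemble the main results.

\section{Epimorphic embeddings of finite semigroups}
\label{sec:embeddings}

Throughout this section, $U$ is a finite proper subsemigroup that is
epimorphically embedded in a semigroup $S$, which may be infinite. We
let $S^1=S\cup\{1\}$ and $U^1=U\cup\{1\}$, where $1$ is a new identity
element, and we put
\[
  A=S\setminus U,\qquad P=U\cap UA,\qquad Q=U\cap AU.
\]
Note that $UP\subseteq P$ and $QU\subseteq Q$, so that $P$ and $Q$ are
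closed under multiplication. Reversing the multiplication of $S$
preserves our hypotheses and interchanges $P$ and~$Q$.

The first lemma is well known: it is what the two ends of a shortest
zigzag in Isbell's theorem \cite{Isbell} provide. We prove it directly
with the bimodule argument that is standard for ring epimorphisms
\cite{Silver} (see \cite{Stenstrom} for the tensor product criterion
for monoids).

\begin{lemma}
  \label{l:factor}
  The inclusions $A\subseteq AP$ and $A\subseteq QA$ hold.
\end{lemma}

\begin{proof}
  By duality, it is enough to prove the first one. Let $G$ be the
  additive group of all functions $S^1\times S^1\to\mathbb Z/2\mathbb
  Z$. The formulas
  \[
    (sg)(x,y)=g(xs,y),\qquad (gs)(x,y)=g(x,sy)
  \]
  define commuting left and right actions of $S$ on $G$ by
  endomorphisms. Hence $W=S\times G$ is a semigroup under
  $(s,g)(t,h)=(st,\,sh+gt)$ and, for each $g\in G$, the mappings
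  $s\mapsto(s,0)$ and $s\mapsto(s,\,sg-gs)$ are homomorphisms $S\to W$.

  Given $d\in A$, let $g$ be the characteristic function of the set of
  pairs $(x,y)$ with $xy=d$ and $y\in U^1$. As $g(d,1)=1$ and
  $g(1,d)=0$, the two homomorphisms differ at $d$. They must therefore
  differ at some $u\in U$, so that $g(xu,y)\ne g(x,uy)$ for some
  $x,y\in S^1$. This means that $xuy=d$ and that exactly one of $y$ and
  $uy$ lies in~$U^1$. Since $y\in U^1$ would force $uy\in U$, we have
  $y\in A$ and $uy\in U$, whence $uy\in P$. Finally, $x\in A$ because
  $x\cdot uy=d\notin U$.
\end{proof}

Finiteness of $U$ enters through a familiar pigeonhole argument, used
for the same purpose in \cite[Lemma~10]{Higgins84} and
\cite[Lemma~1.2]{AS}.

\begin{lemma}
  \label{l:idempotent}
  The inclusions $A\subseteq S\,E(P)\,U$ and $A\subseteq U\,E(Q)\,S$
  hold.
\end{lemma}

\begin{proof}
  Let $d\in A$ and $n=|U|+1$. Applying Lemma~\ref{l:factor} $n$ times,
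  we get $d=xp_1\cdots p_n$ with $x\in A$ and $p_1,\dots,p_n\in P$.
  There are indices $i<j$ such that $p_1\cdots p_i=p_1\cdots p_j$. Then
  $e=(p_{i+1}\cdots p_j)^\omega$ lies in $P$ and fixes $p_1\cdots p_i$
  on the right, so that $d=(xp_1\cdots p_i)\,e\,(p_{i+1}\cdots p_n)$.
  The second inclusion is dual.
\end{proof}

We also need the standard observation that a right invertible element
of finite order is invertible.

\begin{lemma}
  \label{l:unit}
  If $z\in U$ and $e\in E(U)$ satisfy $ze=z$ and $e\in zS$, then
  $z^\omega=e$.
\end{lemma}

\begin{proof}
  Let $e=zs$. From $z^{n+1}s^{n+1}=z^nes^n=z^ns^n$ we get $z^ns^n=e$
  for all $n\ge1$. If $z^n$ is idempotent, then
  $z^n=z^ne=z^{2n}s^n=z^ns^n=e$.
\end{proof}

We now come to the statement on which both (i) and (ii) rest. Extremal
\Cl J-classes are a classical device in this subject
(cf.~\cite{HJ,Higgins86}). Here the choice is made among the
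idempotents of $P\cup Q$, for the \Cl J-order of~$U$.

\begin{thm}
  \label{t:key}
  Let $U$ be a finite proper subsemigroup that is epimorphically
  embedded in a semigroup $S$. Then there are $e,f\in E(U)$ and $v\in
  eUf$ such that $v$ is regular in $S$, $v$ is not regular in $U$, and
  \[
    (ef)^\omega v\ne v\ne v(ef)^\omega .
  \]
\end{thm}

\begin{proof}
  By Lemma~\ref{l:idempotent}, the finite set $E(P\cup Q)$ is nonempty.
  Choose $e$ in it with $UeU$ maximal under inclusion. The conclusion
  of the theorem is self-dual (interchange $e$ and $f$), so we may
  assume that $e\in P$. Write $e=ud$ with $u\in U$ and $d\in A$ and, by
  Lemma~\ref{l:idempotent}, write $d=qfy$ with $q\in U$, $f\in E(Q)$,
  and $y\in S$. The element $v=euqf$ of $eUf$ satisfies
  \[
    vy=eud=e .
  \]
  In particular $vyv=v$, so that $v$ is regular in~$S$.

  We claim that
  \begin{equation}
    \label{eq:claim}
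    e\notin UfU .
  \end{equation}
  Otherwise $UeU=UfU$ by maximality, so that $f=ret$ for some $r,t\in
  U$. Since $(rv)f=rv$ and $(rv)(yt)=f$, Lemma~\ref{l:unit} gives
  $f=(rv)^\omega\in Uv$. But then $d=qfy\in qUvy=qUe\subseteq U$, which
  contradicts $d\in A$.

  If $v=wv$ for some $w\in UfU$, then $e=vy=we\in UfU$, contrary
  to~\eqref{eq:claim}. Taking $w=(ef)^\omega$, we see that
  $(ef)^\omega v\ne v$. Taking $w=vv'=vfv'$ with $v'\in U$ arbitrary,
  we see that $v$ is not regular in~$U$. Lastly, if $v=v(ef)^\omega$
  then $e=v(ef)^\omega y\in(ve)S$, and Lemma~\ref{l:unit} gives
  $e=(ve)^\omega=(vfe)^\omega\in UfU$, again contrary
  to~\eqref{eq:claim}.
\end{proof}

\section{Epimorphisms to \texorpdfstring{\pv{DS}}{DS} and from the
  \texorpdfstring{$\pv V_i$}{Vi}}
\label{sec:onto}

An element $v$ of a finite semigroup $U$ with $v^{\omega+1}=v$ is
regular in~$U$. With this remark, the next two results follow at once
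from Theorem~\ref{t:key}.

\begin{thm}
  \label{t:DS}
  Every epimorphism to a semigroup $S\in\pv{DS}$ is onto.
\end{thm}

\begin{proof}
  If the image $U$ were proper, then Theorem~\ref{t:key} would provide
  an element $v\in U$ that is regular in $S$ but not in $U$. Yet
  $v^{\omega+1}=v$, because $S\in\pv{DS}$.
\end{proof}

\begin{thm}
  \label{t:Vi}
  The pseudovarieties $\pv V_1$, $\pv V_2$, and $\pv V_3$ are
  saturated.
\end{thm}

\begin{proof}
  If a finite semigroup $U$ is not saturated, then the elements
  $e$, $f$, and $v=evf$ of Theorem~\ref{t:key} satisfy
  $v^{\omega+1}\ne v$, $v(ef)^\omega\ne v$, and $(ef)^\omega v\ne v$.
  So $U$ belongs to none of the $\pv V_i$.
\end{proof}

\section{F-epimorphically closed pseudovarieties}
\label{sec:closed}

\subsection{From \texorpdfstring{$Y$}{Y} to all semigroups}

For a monoid $M$, let $B(M)$ be the semigroup consisting of $0$ and the
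symbols $m_{ij}$, with $m\in M$ and $i,j\in\{1,2\}$. The product
$m_{ij}n_{kl}$ is $(mn)_{il}$ if $j=k$, and all other products are~$0$.
Consider its subsemigroup
\[
  Y(M)=\{0,\,1_{11},\,1_{22}\}\cup\{m_{12}:m\in M\}.
\]
For trivial $M$ we recover $B_2$ and $Y$, with $a=1_{12}$ and
$b=1_{21}$.

The point of the construction is that $Y(M)$ contains all elements of
$M$ but retains nothing of their multiplication. It is the semigroup
analog of a familiar ring epimorphism, in which inverting one arrow of
a generalized Kronecker algebra produces the $2\times2$ matrices over a
free algebra (see \cite{Schofield} for such localizations). Triangular
subsemigroups of larger Rees matrix semigroups, over groups, appear in
\cite[Theorem~5.1]{AS}.

\begin{thm}
  \label{t:B(M)}
  The following hold for every monoid $M$:
  \begin{enumerate}[label=(\arabic*)]
  \item $M$ embeds in $B(M)$;
  \item $Y(M)$ embeds in the direct power $Y^M$;
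  \item $Y(M)$ is epimorphically embedded in $B(M)$.
  \end{enumerate}
\end{thm}

\begin{proof}
  (1) The mapping $m\mapsto m_{11}$ is an embedding.

  (2) For each $m\in M$, the complement of $\{1_{11},1_{22},m_{12}\}$
  in $Y(M)$ is an ideal, and the corresponding Rees quotient is
  isomorphic to~$Y$. These quotients separate points, since every
  nonzero element forms a singleton class in at least one of them.

  (3) Let $a=1_{12}$ and $b=1_{21}$, so that $a$, $ab$, and $ba$ lie in
  $Y(M)$. If homomorphisms $\alpha$ and $\beta$ with domain $B(M)$
  agree on $Y(M)$ then, as in Isbell's example,
  \begin{equation}
    \label{eq:b}
    b\alpha=b\alpha\,(ab)\beta=b\alpha\,a\alpha\,b\beta
    =(ba)\beta\,b\beta=b\beta .
  \end{equation}
  Since $m_{11}=m_{12}b$, $m_{22}=bm_{12}$, and $m_{21}=bm_{12}b$, it
  follows that $\alpha=\beta$.
\end{proof}

\begin{cor}
  \label{c:Y}
  An F-epimorphically closed pseudovariety that contains $Y$ is equal
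  to~\pv S.
\end{cor}

\begin{proof}
  Given a finite semigroup $S$, let $M=S^1$. By Theorem~\ref{t:B(M)},
  the pseudovariety contains $Y(M)$, hence the finite semigroup $B(M)$,
  hence~$S$.
\end{proof}

\subsection{Main results}

We can now prove the characterizations of \cite{AS}. The second theorem
below is \cite[Theorem~5.5]{AS}, with its first alternative
strengthened from F-saturated to saturated.

\begin{thm}
  \label{t:main-to}
  For a pseudovariety \pv V, the following are equivalent: every
  epimorphism to a member of \pv V is onto; $B_2\notin\pv V$;
  $\pv V\subseteq\pv{DS}$.
\end{thm}

\begin{proof}
  The first condition implies the second because the inclusion of $Y$
  in $B_2$ is an epimorphism, by Theorem~\ref{t:B(M)}(3). The second
  implies the third by Fact~\ref{f:B2}, and the third implies the first
  by Theorem~\ref{t:DS}.
\end{proof}

\begin{thm}
  \label{t:main}
  Let \pv V be a pseudovariety.
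  \begin{enumerate}[label=(\arabic*)]
  \item If $Y\notin\pv V$, then \pv V is contained in one of $\pv V_1$,
    $\pv V_2$, $\pv V_3$ and is saturated. In particular, it is
    F-saturated and F-epimorphically closed.
  \item If $Y\in\pv V$, then \pv V is not F-saturated, and \pv S is the
    only F-epimorphically closed pseudovariety containing~\pv V.
  \end{enumerate}
  Consequently, a pseudovariety other than \pv S is F-epimorphically
  closed if and only if it is F-saturated, and F-saturation of \pv V
  can be decided whenever membership in \pv V can.
\end{thm}

\begin{proof}
  Part (1) combines Fact~\ref{f:Y} with Theorem~\ref{t:Vi}. Part (2)
  follows from the proper epimorphic embedding of $Y$ in $B_2$ and
  Corollary~\ref{c:Y}. Thus, for $\pv V\ne\pv S$, each of the two
  properties is equivalent to $Y\notin\pv V$, and for F-saturation this
  equivalence also holds when $\pv V=\pv S$.
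\end{proof}

\section{Final remarks}
\label{sec:final}

Three questions are listed in \cite[Section~6]{AS}. The first, whether
all members of $\pv V_2$ are saturated, is answered by
Theorem~\ref{t:Vi}. The second asks for a non-regular saturated finite
semigroup that generates a pseudovariety containing~$Y$. By
Theorem~\ref{t:key}, a finite semigroup $U$ is saturated as soon as all
elements of $E(U)\,U\,E(U)$ are regular in $U$. This includes the
theorem of Hall and Jones \cite{HJ}. It also applies to
$U=B_2\cup\{c\}$, where every product involving the new element $c$
is~$0$, which gives the required example. We do not settle the third
question, whether saturation of a finite semigroup is decidable.

Theorem~\ref{t:B(M)} does not require $M$ to be finite. It therefore
shows directly that a variety of semigroups that contains $Y$ and is
closed under epimorphisms contains all semigroups, which is
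\cite[Corollary~6.1]{AS}.

We close with a refinement of Theorem~\ref{t:DS}. In
\cite[Theorem~3.1]{AS} that result is stated for epimorphisms of the
category \pv{DS}, where only homomorphisms into members of \pv{DS} are
tested. Our proof covers this version as well.

\begin{prop}
  \label{p:in-DS}
  If $U$ is a proper subsemigroup of $S\in\pv{DS}$, then there are two
  distinct homomorphisms from $S$ to a member of \pv{DS} that agree
  on~$U$.
\end{prop}

\begin{proof}
  The proof of Theorem~\ref{t:DS} uses the epimorphism hypothesis only
  in Lemma~\ref{l:factor}, for homomorphisms into $W=S\times G$ and
  into its dual counterpart. As \pv{DS} is self-dual, it suffices to
  show that the finite semigroup $W$ lies in~\pv{DS}.

  Let $w=ww'w$ in $W$, and put $\varepsilon=ww'$ and
  $\eta=w^\omega\varepsilon$. As $\varepsilon w=w$, these are
  idempotents with $\eta=\varepsilon\eta\varepsilon$. The first
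  component $s$ of $w$ is regular in $S$, so that $s^{\omega+1}=s$.
  Hence $\varepsilon=(e,g)$ and $\eta=(e,h)$ have the same first
  component~$e$. Idempotency gives $g=eg+ge$ and $h=eh+he$, and
  multiplying the last equality by $e$ on both sides gives $ehe=0$.
  Therefore
  \[
    \eta=\varepsilon\eta\varepsilon=(e,\,eg+ehe+ge)=\varepsilon ,
  \]
  and so $w^{\omega+1}=\eta w=\varepsilon w=w$.
\end{proof}

\end{document}
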